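\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=black}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\loc}{\mathrm{loc}}

\title[Barriers for Lagrangian Neck Pinches]{Bounded Mean Curvature at Lagrangian Neck Pinches via Explicit Barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stolarski and Su bounded the mean curvature near a neck pinch of Lagrangian mean curvature flow in $\C^n$, $n\ge3$, by a weighted norm of the Lagrangian angle on an outer annulus. We give a short proof of their estimate by the maximum principle. The weight in the estimate is itself a supersolution of the heat equation along the flow, so no Liouville theorems are needed. Explicit barriers also show that the finite-time singularities of Stolarski--Su and the infinite-time singularities of Su--Tsai--Wood have bounded mean curvature. This includes the finite-time solutions with curvature blow-up rate $(T-t)^{-1}$, for which the question had been left open.
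\end{abstract}

\maketitle

\section{Introduction}

A mean curvature flow $\{F_t:L\to L(t)\}_{t\in[0,T)}$ moves a submanifold with velocity equal to its mean curvature vector $\bH$. At a singularity the second fundamental form $\bA$ is unbounded \cite{Hui84}, and one may ask whether the same is true of its trace $\bH$. Li--Wang \cite{LW19} showed that it is for closed embedded surfaces in $\R^3$. Stolarski \cite{Sto23} showed that it need not be in high dimensions, using solutions constructed by Vel\'azquez \cite{Vel94}.

For Lagrangian mean curvature flow (LMCF), singularities are central to the conjectures of Thomas--Yau \cite{TY02} and Joyce \cite{Joy15}. In a neck pinch, a Lawlor neck \cite{Law89} shrinks to a pair of transverse planes. Equivariant examples go back to Neves \cite{Nev07} and were analyzed by Wood \cite{Woo24}. In dimensions $n\ge3$, examples with explicit blow-up rates were constructed by Su--Tsai--Wood \cite{STW} in infinite time and by Stolarski--Su \cite{SS26I,SS26II} in finite time. Stolarski--Su \cite{SS26III} then proved a general estimate for $\bH$ near a neck pinch. They deduced that $\bH$ is bounded in these examples, with the possible exception of the finite-time solutions with the slowest blow-up rate. For $n=2$, on the other hand, Lotay--Oliveira \cite{LO26} showed that $\bH$ blows up at nondegenerate neck pinches.

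This paper gives an elementary proof of the results of \cite{SS26III}.

\subsection{Main Result}
We work under the hypotheses of \cite[Assumption 1.1]{SS26III}. We write $F(x,t)=F_t(x)$. As in that paper, properness of the flow means that $\{(x,t): t\le T',\ |F(x,t)|\le r\}$ is compact for all $T'<T$ and $r>0$.

\begin{assumption}\label{assumption}
The flow $\{F_t:L\to L(t)\}_{t\in[0,T)}$ is a smooth, properly immersed, zero-Maslov LMCF in $\C^n$, where $n\ge3$ and $0<T\le\infty$. It is equipped with $C^1$ functions $R:[0,T)\to(0,r_0]$ and $\lambda:[0,T)\to(0,\infty)$, the outer and inner scales, which have the following properties.
\begin{enumerate}
\item\label{item scales} The function $R$ is non-increasing, $\lambda/R\to0$ as $t\to T$, and $R^2|\lambda'|/\lambda\le D_0$ for a constant $D_0>0$.
\item\label{item neck} If $t_i\to T$, then a subsequence of the flows $\lambda(t_i)^{-1}L(t_i+\tau\lambda(t_i)^2)$ converges in $C^\infty_{\loc}(\C^n\times(-\infty,0])$ to a static Lawlor neck of multiplicity one.
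\item\label{item cone} If $t_i\to T$, $\mu_i\to0$, $\lambda(t_i)/\mu_i\to0$ and $\mu_i/R(t_i)\to0$, then a subsequence of the flows $\mu_i^{-1}L(t_i+\tau\mu_i^2)$ converges in $C^\infty_{\loc}((\C^n\setminus\{\mathbf 0\})\times(-\infty,0])$ to a static special Lagrangian pair of transverse planes of multiplicity one.
\end{enumerate}
\end{assumption}

\begin{theorem}[{cf. \cite[Theorem 1.2]{SS26III}}]\label{thm main}
Suppose Assumption \ref{assumption} holds. Let $\theta$ be a real-valued Lagrangian angle of the flow, and let $\overline\theta\in\R$, $\alpha\in(0,n-2)$ and $\beta\in\R$. Set $\rho:=\sqrt{\lambda^2+|F|^2}$ and, for $C>1$,
\[
\Theta_{\alpha,\beta,C}:=\sup\left\{\frac{\rho(x,t)^\alpha}{\lambda(t)^\beta}\,|\theta(x,t)-\overline\theta|\ :\ t\in[0,T),\ \ C^{-1}R(t)\le|F_t(x)|\le R(t)\right\}.
\]
Then there are $C>1$ and $t_0\in[0,T)$ such that
\begin{equation}\label{eq main}
|\bH(x,t)|\le C\,\frac{\lambda(t)^\beta}{\rho(x,t)^{1+\alpha}}\,\Theta_{\alpha,\beta,C}
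\qquad\text{if } t\in[t_0,T)\text{ and }|F_t(x)|\le C^{-1}R(t).
\end{equation}
\end{theorem}

This is the estimate of Stolarski--Su, except that theirs has an additional term $+\,C$ on the right. In both versions $C$ and $t_0$ depend on the flow and on $\overline\theta,\alpha,\beta$.

We keep the plan of \cite{SS26III}: first bound $|\theta-\overline\theta|$ by a multiple of $W:=\lambda^\beta\rho^{-\alpha}$, then bound $|\bH|=|\nabla\theta|$. The difficulty is in the first step. Stolarski--Su argue by contradiction, in the manner of \cite{BK17,Sto23}. They extract an ancient solution of the heat equation on either a Lawlor neck or a punctured cone, and exclude it with two Liouville theorems from \cite{STW}. We observe instead that
\[
(\partial_t-\Delta)W\ge\left(\frac{\alpha(n-2-\alpha)}{\rho^2}-\frac{(\alpha+|\beta|)D_0}{R^2}\right)W
\]
along \emph{every} $n$-dimensional mean curvature flow. So $W$ is a supersolution where $\rho/R$ is small, and the first step follows from the maximum principle, with no information about the shape of $L(t)$. Conditions \eqref{item neck} and \eqref{item cone} serve only to bound $\rho|\bA|$ for the second step.

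The tools are classical. The inequality for $W$ is a version of the fact that $(\lambda^2+|x|^2)^{-\alpha/2}$ is superharmonic on $\R^n$ for $0<\alpha\le n-2$. The second step is Bernstein's gradient estimate, localized with functions of $|F|^2$ as in Ecker--Huisken \cite{EH91}.

Barriers also shorten the applications.

\begin{corollary}\label{cor main}
Let $n\ge3$.
\begin{enumerate}
\item (Corollary \ref{cor finite}) The finite-time Lawlor neck pinches $L_K(t)$ of \cite{SS26II}, which have $\sup|\bA|\sim(T-t)^{-K/2}$, have uniformly bounded mean curvature for every $K\ge2$ for which they are constructed.
\item (Corollary \ref{cor infinite}) The infinite-time Lawlor neck pinches $N(t)$ of \cite{STW}, which have $\sup|\bA|\sim t^{1/(n-2)}$, have uniformly bounded mean curvature. In fact $\sup_{N(t)}|\bH|\to0$.
\end{enumerate}
\end{corollary}

Boundedness in (2), and in (1) for $K\ge3$, is \cite[Corollary 1.3]{SS26III}. The case $K=2$ was predicted by a formal computation in \cite{SS26I} and left open in \cite[Section 3.1]{SS26III}. Since the corollary concerns particular flows, its proof quotes their constructions, as \cite{SS26III} does. It does not require verifying Assumption \ref{assumption} for them. The proof of Theorem \ref{thm main} uses no result from any of these papers.

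\section{Estimates at Small Scales}

In this section we prove Theorem \ref{thm main}, and we keep its hypotheses and notation. Time derivatives are taken along the normal motion $\partial_tF=\bH$. Put
\[
\Box:=\partial_t-\Delta_{L(t)},\qquad u:=\theta-\overline\theta,\qquad W:=\lambda^\beta\rho^{-\alpha},\qquad \Omega_\delta:=\{(x,t):\rho(x,t)\le\delta R(t)\}.
\]
We use the standard identities
\begin{equation}\label{eq identities}
\Box u=0,\qquad|\nabla u|=|\bH|,\qquad\Box|F-\mathbf p|^2=-2n\quad\text{for fixed }\mathbf p\in\C^n.
\end{equation}

We also use the weak maximum principle in the following form. \emph{Let $\varphi$ be continuous on $L\times[a,b]$, and let $D=\{\varphi\ge0\}$ be compact and nonempty. If $\Box v\le0$ on $D$, then $\max_Dv$ is attained at a point where $t=a$ or $\varphi=0$.} Indeed, for $\epsilon>0$ we have $\Box(v-\epsilon t)<0$, so $v-\epsilon t$ cannot attain its maximum at any other point. Now let $\epsilon\to0$.

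The angle estimate, which corresponds to \cite[Theorem 2.4]{SS26III}, uses only condition \eqref{item scales} of Assumption \ref{assumption}.

\begin{theorem}\label{thm angle}
For every sufficiently large $C$, we have $|u|\le2\,\Theta_{\alpha,\beta,C}\,W$ on $S:=\{|F|\le R\}$.
\end{theorem}

\begin{proof}
We have $\Box\rho^2=2\lambda\lambda'-2n$ and $|\nabla\rho^2|=2|F^\top|\le2\rho$. By the chain rule,
\[
\Box\rho^{-\alpha}
=\alpha\rho^{-\alpha-2}(n-\lambda\lambda')-\frac{\alpha(\alpha+2)}4\rho^{-\alpha-4}|\nabla\rho^2|^2
\ge\alpha\rho^{-\alpha-2}(n-2-\alpha-\lambda\lambda').
\]
Since $\lambda\le\rho$, it follows that
\[
\frac{\Box W}W\ge\frac{\alpha(n-2-\alpha)}{\rho^2}+\Big(\beta-\alpha\frac{\lambda^2}{\rho^2}\Big)\frac{\lambda'}\lambda
\ge\frac{\alpha(n-2-\alpha)}{\rho^2}-\frac{(\alpha+|\beta|)D_0}{R^2}.
\]
As $0<\alpha<n-2$, we can fix $\delta\in(0,1)$ such that $\Box W\ge0$ on $\Omega_\delta\subset S$.

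Choose $t_1<T$ such that $\lambda\le\delta R/2$ on $[t_1,T)$. Let $C\ge2/\delta$ and write $\Theta=\Theta_{\alpha,\beta,C}$. There is nothing to prove if $\Theta=\infty$. We treat three parts of $S$ in turn.

\emph{Where $t\le t_1$.} This part is compact, so $|u|/W$ has a maximum $M$ on it, unless it is empty. We may assume $M>0$. The zeros of the immersion $F_t$ are isolated, so some point of this part has $F\ne\mathbf 0$ and $|u|/W\ge M/2$. For all large $C$, that point satisfies $|F|\ge R/C$. Then $M\le2\Theta$.

\emph{Where $t\ge t_1$ and $\rho\ge\delta R$.} Here $|F|\ge\rho-\lambda\ge R/C$, so $|u|\le\Theta W$ by the definition of $\Theta$.

\emph{Where $t\ge t_1$ and $\rho\le\delta R$.} Here the functions $v=\pm u-2\Theta W$ satisfy $\Box v\le0$. By the first two parts, $v\le0$ where $t=t_1$ or $\rho=\delta R$. The maximum principle, with $\varphi=\delta R-\rho$ on each interval $[t_1,b]\subset[t_1,T)$, gives $v\le0$.
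\end{proof}

The next lemma is the usual interior gradient estimate. We include a proof to show that it needs only a bound on $|\bA|$. For $x_0\in L$ and $r>0$ with $r^2\le s<T$, let
\[
P(x_0,s;r):=\{(x,t):|F(x,t)-F(x_0,s)|\le r,\ \ s-r^2\le t\le s\}.
\]

\begin{lemma}\label{lem gradient}
If $|\bA|\le\Lambda/r$ on $P=P(x_0,s;r)$, then
\[
|\bH(x_0,s)|\le\frac Br\sup_P|u|,\qquad\text{where } B:=\sqrt{\Lambda^2+2n+13}.
\]
\end{lemma}

\begin{proof}
By scaling, assume $r=1$. The metric evolves by $\partial_tg=-2\langle\bH,\bA\rangle$, and the Gauss equation reads $\mathrm{Ric}(X,X)=\langle\bH,\bA(X,X)\rangle-|\bA(X,\cdot)|^2$. Bochner's formula therefore gives
\[
\Box|\nabla u|^2=-2|\nabla^2u|^2+2|\bA(\nabla u,\cdot)|^2\le-2|\nabla^2u|^2+2\Lambda^2|\nabla u|^2\qquad\text{on }P.
\]
Let $\eta:=1-|F-F(x_0,s)|^2-(s-t)$ and $D:=\{\eta\ge0,\ t\le s\}\subset P$. On $D$ we have $\eta\le1$, $|\nabla\eta|\le2$ and $\Box\eta=2n+1$. Moreover,
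\[
-2\langle\nabla\eta^2,\nabla|\nabla u|^2\rangle\le8\eta|\nabla\eta||\nabla u||\nabla^2u|\le2\eta^2|\nabla^2u|^2+8|\nabla\eta|^2|\nabla u|^2.
\]
Hence
\[
\Box(\eta^2|\nabla u|^2)\le\big(2\Lambda^2\eta^2+2\eta\,\Box\eta+6|\nabla\eta|^2\big)|\nabla u|^2\le2B^2|\nabla u|^2=-B^2\,\Box u^2.
\]
So the maximum principle applies to $\eta^2|\nabla u|^2+B^2u^2$ on $D$. Since $\eta(x_0,s)=1$, and $\eta=0$ on $D\cap\{t=s-1\}$, it gives $|\nabla u|^2(x_0,s)\le B^2\sup_Pu^2$.
\end{proof}

The required curvature bound can be read off from the remaining two hypotheses.

\begin{lemma}\label{lem curvature}
If $\delta>0$ is small enough, then $\rho|\bA|$ is bounded on $\Omega_\delta$.
\end{lemma}

\begin{proof}
Otherwise $\rho|\bA|\to\infty$ along some sequence $(x_i,t_i)\in\Omega_{1/i}$. Set $\mu_i:=\rho(x_i,t_i)$, so that $\lambda(t_i)\le\mu_i\le R(t_i)/i\le r_0/i$. Then $t_i\to T$, because $\lambda/R$ is positive and continuous. If $\mu_i/\lambda(t_i)$ is bounded, so is $|F(x_i,t_i)|/\lambda(t_i)$, and condition \eqref{item neck} bounds $\mu_i|\bA(x_i,t_i)|$ along a subsequence. If not, pass to a subsequence with $\lambda(t_i)/\mu_i\to0$. Then $|F(x_i,t_i)|/\mu_i\to1$, and condition \eqref{item cone} gives the same conclusion. Either way we have a contradiction.
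\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Fix $\delta\in(0,1)$ so small that $D_0\delta^2\le1$, $(\delta r_0)^2<T$, and $\rho|\bA|\le\Lambda$ on $\Omega_\delta$ for some $\Lambda<\infty$. Choose $t_0\in[(\delta r_0)^2,T)$ such that $\lambda\le\delta R/4$ on $[t_0,T)$. With $B$ as in Lemma \ref{lem gradient}, take $C\ge\max\{4/\delta,\,2^{3+\alpha+|\beta|}B\}$ large enough for Theorem \ref{thm angle}.

Suppose $s\in[t_0,T)$ and $|F(x_0,s)|\le R(s)/C$. Then $r:=\rho(x_0,s)/4\le\delta R(s)/8$, and in particular $r^2\le s$. For $(x,t)\in P:=P(x_0,s;r)$, condition \eqref{item scales} gives
\[
\left|\log\frac{\lambda(t)}{\lambda(s)}\right|\le\frac{D_0r^2}{R(s)^2}\le\frac1{64},
\qquad\text{so}\qquad|\lambda(t)-\lambda(s)|\le\frac{\lambda(s)}4\le r.
\]
Since $\rho$ is the Euclidean length of $(\lambda,F)$, the triangle inequality yields $2r\le\rho(x,t)\le6r\le\delta R(t)$. Thus $P\subset\Omega_\delta\subset S$, and on $P$ we have $|\bA|\le\Lambda/r$ and $W\le2^{\alpha+|\beta|}W(x_0,s)$. By Lemma \ref{lem gradient} and Theorem \ref{thm angle},
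\[
|\bH(x_0,s)|\le\frac Br\cdot2\,\Theta_{\alpha,\beta,C}\cdot2^{\alpha+|\beta|}W(x_0,s)
\le C\,\frac{\lambda(s)^\beta}{\rho(x_0,s)^{1+\alpha}}\,\Theta_{\alpha,\beta,C}.\qedhere
\]
\end{proof}

\section{Applications}

We now prove Corollary \ref{cor main}. The identities \eqref{eq identities}, the maximum principle and Lemma \ref{lem gradient} are local and do not involve conditions \eqref{item scales}--\eqref{item cone}. They hold for any proper zero-Maslov LMCF in a flat ball. For each example we bound the angle by a barrier that is quadratic in $F$, and then apply Lemma \ref{lem gradient} at the scale $r\sim(\sup|\bA|)^{-1}$. These barriers correspond to the value $\alpha=0$, which Theorem \ref{thm main} excludes. This is why they reach $K=2$.

We write $f\lesssim g$ if $f\le Cg$ for a constant $C$ independent of position and time, and $f\sim g$ if $f\lesssim g\lesssim f$.

\subsection{Finite-Time Singularities}

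A profile function $h:\R\to\R$ with $h(0)\neq0$ defines the $O(n)$-invariant Lagrangian
$\{(y+ih(y))\omega:y\in\R,\ \omega\in S^{n-1}\subset\R^n\}$.
Its Lagrangian angle, modulo $2\pi$, is
\begin{equation}\label{eq angle formula}
\theta=\arctan h_y+(n-1)\arg(y+ih).
\end{equation}
The Lawlor neck of size $\ell$ has angle $(n-1)\pi/2$ and profile $f_\ell(y)=\ell f_1(y/\ell)$. The function $f_1$ is asymptotic to $c_0|y|$, where $c_0=\cot\frac\pi{2n}$, so $0<f_\ell(y)\lesssim\ell+|y|$. We use the following properties of the Stolarski--Su solutions, writing $\sigma:=T-t$.

\begin{theorem}[\cite{SS26II}]\label{thm SS}
Let $n,K$ be integers with $n\ge4$ and $K\ge2$, or with $n=3$ and $K\in\{2,3,4\}$. There is a smooth, properly embedded, $O(n)$-invariant LMCF $\{L_K(t)\}_{t\in[0,T)}$ in $\C^n$, with $T<\infty$ and $\operatorname{osc}_{L_K(t)}\theta<\pi$, which has a Lawlor neck pinch at $(\mathbf 0,T)$. It has a smooth profile function $h(y,t)$, and the following hold.
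\begin{enumerate}
\item[(a)] $\sup_{L_K(t)}|\bA|\sim\sigma^{-K/2}$ for $t$ near $T$.
\item[(b)] There is a function $\ell(t)\sim\sigma^{K/2}$ such that
\[
|\partial_y^j(h-f_\ell)|\lesssim\ell^2(\ell^2+y^2)^{-(j+1)/2}\qquad\text{for }|y|\le\sqrt\sigma,\quad j=0,1.
\]
\item[(c)] For each $\epsilon\in(0,1)$, with a constant depending on $\epsilon$,
\[
|\partial_y^j(h-c_0|y|)|\lesssim|y|^{2-j}\qquad\text{for }|y|>\epsilon\sqrt\sigma,\quad j=0,1,2.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Existence and (a) are part of \cite[Theorem 1.1]{SS26II}. Items (b) and (c) are weaker forms of bounds obtained in its proof, which are listed in \cite[Theorem 3.1]{SS26III}. To compare them, put $\xi=y/\sqrt\sigma$, $a=\ell/\sqrt\sigma<1$ and $\tilde\rho=\sqrt{a^2+\xi^2}$. The construction gives $h-f_\ell=\sqrt\sigma\,\partial_\xi U$, where for some $\gamma\in(-1,0)$,
\[
|\partial_\xi^kU|\lesssim a^2\tilde\rho^{\,1+\gamma/2-k}+a^{2-\gamma}\tilde\rho^{\,\gamma-k}\qquad\text{for }|\xi|\le1,\quad k\le2.
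\]
Both terms are $\lesssim a^2\tilde\rho^{-k}$ because $a\le\tilde\rho\le\sqrt2$, and this is (b). It gives (c) with the smaller right-hand side $|y|^{1-j}\min\{1,|y|^{7(K-1)/4}\}$.
\end{remark}

\begin{corollary}\label{cor finite}
Every flow in Theorem \ref{thm SS} satisfies $\sup_{t\in[0,T)}\sup_{L_K(t)}|\bH|<\infty$.
\end{corollary}

\begin{proof}
Put $m:=K-1\ge1$ and $R:=\sqrt{\sigma/m}$. We first read off what Theorem \ref{thm SS} says at distances comparable to $R$ and beyond, as in \cite[Section 3.1]{SS26III}. Differentiating \eqref{eq angle formula} gives, for $y\ne0$,
\[
|\bH|\le|\theta_y|\le|h_{yy}|+(n-1)\frac{|yh_y-h|}{y^2}.
\]
The right-hand side does not change when $c_0|y|$ is subtracted from $h$. By (c), $\bH$ is therefore bounded on $\{|y|>\epsilon\sqrt\sigma\}$ for each $\epsilon$. By smoothness on the complement of this set, $\bH$ is also bounded on every compact time interval.

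For $|y|\le\sqrt\sigma$, (b) gives $|F|\le|y|+|h|\lesssim\ell+|y|$. Since $\ell/\sqrt\sigma\to0$, we can fix $\epsilon\in(0,1)$ and $t_1<T$ such that
\begin{equation}\label{eq y large}
|y|>\epsilon\sqrt\sigma\qquad\text{whenever }t\ge t_1\text{ and }|F|\ge R/2.
\end{equation}
It remains to bound $\bH$ where $|F|\le R/2$ and $t$ is near $T$.

Compare \eqref{eq angle formula} for $h$ and for $f_\ell$ on the two connected regions $\{\epsilon\sqrt\sigma<\pm y\le\sqrt\sigma\}$. Since $\arctan$ is $1$-Lipschitz, there are constants $\overline\theta_\pm\in(n-1)\frac\pi2+2\pi\mathbb Z$ such that, on the respective regions,
\[
|\theta-\overline\theta_\pm|\le|\partial_y(h-f_\ell)|+(n-1)\frac{|h-f_\ell|}{|y|}\lesssim\frac{\ell^2}\sigma\sim\sigma^m.
\]
As $\operatorname{osc}\theta<\pi$, these constants have a common value $\overline\theta$. By \eqref{eq y large}, the function $u=\theta-\overline\theta$ satisfies $|u|\lesssim\sigma^m$ on $\{t\ge t_1,\ |F|=R\}$.

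Now let
\[
V:=2\sigma^m-m\sigma^{m-1}|F|^2\qquad\text{on}\qquad D:=\{t\ge t_1,\ |F|\le R\}.
\]
Then $\sigma^m\le V\le2\sigma^m$, and \eqref{eq identities} gives
\[
\Box V=2m(n-1)\sigma^{m-1}+m(m-1)\sigma^{m-2}|F|^2>0.
\]
For $M$ large, $|u|\le MV$ at the points of $D$ where $t=t_1$ or $|F|=R$. By the maximum principle, $|u|\le MV\le2M\sigma^m$ on all of $D$.

Finally, let $|F(x_0,s)|\le R(s)/2$ and put $r:=(T-s)^{K/2}$. Note that $r/R(s)\to0$ as $s\to T$. So for $s$ near $T$, the set $P(x_0,s;r)$ lies in $D$, and on it $T-s\le\sigma\le2(T-s)$. By (a), $|\bA|\lesssim1/r$ there. Lemma \ref{lem gradient} yields
\[
|\bH(x_0,s)|\lesssim r^{-1}(T-s)^m=(T-s)^{K/2-1},
\]
which is bounded because $K\ge2$.
\end{proof}

\subsection{Infinite-Time Singularities}

We use the following properties of the Su--Tsai--Wood solutions. Item (c) is the weighted bound on the perturbation in their gluing construction, restricted to a fixed annulus. The construction is summarized in \cite[Section 3.2]{SS26III}.

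\begin{theorem}[\cite{STW}]\label{thm STW}
Let $n\ge3$, and let $X_1,X_2$ be special Lagrangian subtori of phase $0$ in a flat torus $\C^n/\Gamma$. Suppose they meet only at a point $x_*$, where their tangent planes are transverse and form the asymptotic cone of a Lawlor neck. Gluing in a sufficiently small neck produces a smooth, compact, zero-Maslov LMCF $\{N(t)\}_{t\in[t_*,\infty)}$ with the following behavior as $t\to\infty$.
\begin{enumerate}
\item[(a)] Away from $x_*$, we have $N(t)\to X_1\cup X_2$ smoothly and $\theta\to0$.
\item[(b)] $\sup_{N(t)}|\bA|\sim t^{1/(n-2)}$.
\item[(c)] There is $\mu>\frac2{n-2}$ such that, in each fixed small annulus about $x_*$, the submanifold $N(t)$ is eventually the Lagrangian graph of $\nabla U(\cdot,t)$ over $X_1\cup X_2$, with $\|U(\cdot,t)\|_{C^2}\lesssim t^{-\mu}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor infinite}
Every flow in Theorem \ref{thm STW} satisfies $\sup_{N(t)}|\bH|\to0$ as $t\to\infty$. In particular, its mean curvature is uniformly bounded.
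\end{corollary}

\begin{proof}
Use flat coordinates centered at $x_*$ on a small ball of radius $2r_0$. On the graph in (c), $\theta$ is the sum of the arctangents of the eigenvalues of $\nabla^2U$. Hence $|\theta|\lesssim t^{-\mu}$ where $|F|=r_0$ and $t$ is large. On $\{|F|\le r_0\}$, the function $V:=t^{-\mu}(2r_0^2-|F|^2)$ satisfies $V\sim t^{-\mu}$ and
\[
\Box V\ge t^{-\mu}\Big(2n-\frac{2\mu r_0^2}t\Big)>0\qquad\text{for large }t.
\]
Applying the maximum principle to $\pm\theta-MV$ for large $M$, starting from a large fixed time, we get $|\theta|\lesssim t^{-\mu}$ on $\{|F|\le r_0\}$.

If $|F(x_0,s)|\le r_0/2$ and $s$ is large, then (b) allows us to apply Lemma \ref{lem gradient} with $u=\theta$ and $r=s^{-1/(n-2)}$. This gives $|\bH(x_0,s)|\lesssim s^{\frac1{n-2}-\mu}\to0$. Outside the ball of radius $r_0/2$, (a) gives $\bH\to0$ uniformly.
\end{proof}

\end{document}
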